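\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsfonts}
\usepackage{a4wide}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\cA}{{\mathcal{A}}}
\newcommand{\cB}{{\mathcal{B}}}
\newcommand{\cH}{{\mathcal{H}}}
\newcommand{\cJ}{{\mathcal{J}}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\den}{den}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}

\begin{document}
\title[Beurling's closure problem]{Beurling's closure problem\\
on finitely generated semigroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We solve Beurling's closure problem for sublinear weights on finitely
generated abelian semigroups: every zero-free element of the weighted
convolution algebra is cyclic if and only if Beurling's series diverges
along every ray. The same criterion holds for Dirichlet series with
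concave weights. In the unit disk we prove it for weights that are merely
monotone and grow at least polynomially. The functions are not assumed to
be bounded or of bounded characteristic.
\end{abstract}

\maketitle

\section{Introduction}

The subject of this paper is the analogue of Wiener's Tauberian theorem in
large algebras of power series: when does the absence of zeros force a
function to be cyclic? We prove two theorems. The first concerns the
semigroup algebras for which Beurling \cite{B} raised the question in 1964.
The second concerns the unit disk $\DD$, where we can go beyond his axioms.

Let $S$ be an abelian semigroup with neutral element $0$ in which
cancellation holds and $x+y=0$ implies $x=y=0$. We write $y\le x$ if
$x\in y+S$. A \emph{Beurling weight} is a positive function $\Omega$ on $S$
such that
\begin{gather}
\Omega(y)\le 2\Omega(x)\quad\text{whenever } y\le 2x, \label{doubling}\\
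\sum_{x\in S}e^{-\lambda_0\Omega(x)}<\infty\quad\text{for some }\lambda_0>0.
\label{summable}
\end{gather}
We call $\Omega$ \emph{sublinear} if $\Omega(nx)=o(n)$ for every $x$ in $S$.
Beurling's algebra $\cA=\cA(S,\Omega)$ consists of the formal series
$f=\sum_{x\in S}\hat f(x)z^x$ such that
\[
\|f\|_\lambda=\sum_{x\in S}|\hat f(x)|e^{-\lambda\Omega(x)}<\infty
\]
for some $\lambda>0$. It carries the inductive limit topology, and
\eqref{doubling} gives $\|fg\|_{4\lambda}\le\|f\|_\lambda\|g\|_\lambda$. The
closed linear span $[f]$ of the translates $z^xf$ is therefore an ideal. We
say that $f$ is \emph{cyclic} if $[f]=\cA$, and \emph{zero-free} if no nonzero
continuous multiplicative functional annihilates it. Cyclic elements are
zero-free, and the closure problem is to decide when the converse is true.
When $S=\ZZ_+^d$ and $\Omega$ is sublinear, $\cA$ is an algebra of analytic
functions on the polydisk $\DD^d$, and ``zero-free'' has its usual meaning.

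A weight on a free semigroup will be called \emph{concave} if it extends to a
concave function on the cone of finitely supported sequences of nonnegative
reals. Our main result reads as follows.

\begin{thm}\label{main}
Let $\Omega$ be a sublinear Beurling weight on $S$. Assume either that $S$ is
finitely generated, or that $S$ is free on countably many generators and
$\Omega$ is concave. Then every zero-free element of $\cA(S,\Omega)$ is cyclic
if and only if
\begin{equation}\label{rays}
\sum_{n\ge1}\frac{\Omega(nx)}{n^{3/2}}=\infty
\quad\text{for every } x\ne0 \text{ in } S.
\end{equation}
\end{thm}

The series in \eqref{rays} was introduced by Beurling. He showed that its
convergence makes the singular inner function
\[
I(z)=\exp\Big(-\frac{1+z}{1-z}\Big)
\]
noncyclic, and he obtained a converse for $S=\ZZ_+$ under a convexity
assumption. The problem of finding a general sufficient condition was left
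open; see the account in \cite{EKS}. Nikolskii \cite[Chapter 2]{N} treated all
zero-free functions on $\DD$, again for regular weights. El-Fallah, Kellay and
Seip \cite{EKS} removed the regularity for \emph{bounded} functions, at the
price of the stronger condition $\sum\Omega(n)^2/n^2=\infty$. Bergqvist, Limani
and Malman \cite{BLM} obtained a version of that result for the Nevanlinna
class. Borichev, El-Fallah and Hanine \cite{BEH} found the sharp condition,
without regularity, for the single function $I$ in radial growth spaces.

In several variables, Shamoyan studied special classes of weights on the
polydisk \cite{S1} and on the ball \cite{S2}. Amar and Thomas \cite{AT} extended
the theorem of \cite{EKS} to bounded functions on these domains. On the polydisk,
they impose the condition of \cite{EKS} on the minimum of the weights along
the $d$ axes. In contrast with Theorem~\ref{main}, the papers
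\cite{AT,BLM,BEH,EKS} obtain cyclicity in a fixed Banach space. Remark~4 below
shows that this is impossible for general zero-free functions.

The main difficulty in Theorem~\ref{main} is that $f$ may be as large as the
algebra permits, while the series in \eqref{rays} may owe their divergence to
entirely different ranges of $n$ on different rays. We will therefore use one
ray at a time, with no lower bound for $|f|$.

For our second result we adopt the notation of \cite{EKS}. A weight sequence
is a nondecreasing sequence of positive numbers $\omega(n)$ that tends to
infinity and satisfies $\log\omega(n)=o(n)$. The Hilbert space $\cA^2_\omega$ of
analytic functions on $\DD$ is defined by the norm
\[
\|f\|_{\omega,2}^2=\sum_{n\ge0}\frac{|\hat f(n)|^2}{\omega(n)^2}.
\]
Here $\log\omega$ may have arbitrarily large jumps, so \eqref{doubling} need not
hold. We keep only \eqref{summable}. After $\omega$ has been replaced by a
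multiple of one of its powers, that condition amounts to $\omega(n)\ge n+2$.

\begin{thm}\label{disk}
There is an absolute constant $\lambda$ with the following property. If $\omega$
is a weight sequence with $\omega(n)\ge n+2$ and
\begin{equation}\label{beurling}
\sum_{n\ge1}\frac{\log\omega(n)}{n^{3/2}}=\infty,
\end{equation}
then every function in $\cA^2_\omega$ without zeros in $\DD$ is cyclic in
$\cA^2_{\omega^\lambda}$. Moreover, for a weight sequence with $\omega(n)\ge n+2$,
condition \eqref{beurling} is necessary and sufficient for all zero-free functions
in $\bigcup_{k\ge1}\cA^2_{\omega^k}$ to be cyclic in this inductive limit.
\end{thm}

The following remarks explain the scope of the theorems and the origin of the
methods. \vspace{3mm}

\textbf{1.} By \eqref{doubling}, it is enough to check \eqref{rays} on a set of
generators. The second case of Theorem~\ref{main} includes the multiplicative
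semigroup of positive integers, for which $\cA$ is an algebra of formal Dirichlet
series. For instance, if $0<\alpha<1$ and
\[
\Omega\Big(\prod_p p^{k_p}\Big)=1+\sum_p k_p^{\alpha}\log p,
\]
then all zero-free elements are cyclic exactly when $\alpha\ge1/2$. We do not know
whether concavity is needed in the second case of the theorem. \vspace{3mm}

\textbf{2.} Sublinearity cannot be omitted. Take $S=\ZZ_+^2$ and
$\Omega(m,n)=1+m+\sqrt n$, so that \eqref{rays} holds. The continuous multiplicative
functionals are the evaluations at the points of $\{0\}\times\DD$. Hence
$f=1-z_1-z_2$ is zero-free. Let $\Sigma$ be the sector $|w|<\varepsilon$,
$|\arg w|<\pi/3$, where $\varepsilon\le1/2$, and put
\[
c_{m,n}=\int_{\partial\Sigma}w^m(1-w)^ne^{1/w^2}\,dw.
\]
These numbers do not depend on $\varepsilon$. On $\partial\Sigma$ we have
$|1-w|\le e^{-|w|/4}$, and on its two radii $\re w^{-2}=-|w|^{-2}/2$. Thus
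$|c_{m,n}|\le C_\varepsilon\varepsilon^m\exp(-cn^{2/3})$ for every $\varepsilon$, with
$c>0$. It follows that $z_1^mz_2^n\mapsto c_{m,n}$ is a continuous functional. It
annihilates $[f]$, and $c_{1,0}=\pi i\neq0$ by Hankel's formula. \vspace{3mm}

\textbf{3.} Theorem~\ref{main} does not extend to all semigroups. Choose primes with
$p_{k+1}>p_k^2$, and let $S$ be the additive semigroup generated by $0$, $1$ and the
numbers $1+1/p_k$. Denote the denominator of $x$ by $\den x$. If $y\le2x$, then every
prime factor of $\den y$ either divides $\den x$ or is at most $2x$. Hence
$\den y\le(1+4x^2)\den x$, and for large $C$ the function
\[
\Omega(x)=C+\sqrt x+\log\den x
\]
is a sublinear Beurling weight satisfying \eqref{rays}. A continuous multiplicative
functional $\xi$ satisfies $|\xi(z^1)|^{1+1/p_k}=|\xi(z^{1+1/p_k})|\to0$, so it vanishes
at $z^1$. Thus $1-2z^1$ is zero-free. But all its translates are annihilated by the
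continuous functional $h\mapsto\sum_{n\in\ZZ_+}2^{-n}\hat h(n)$. \vspace{3mm}

\textbf{4.} One cannot take $\lambda=1$ in Theorem~\ref{disk}. Indeed, Borichev,
Hedenmalm and Volberg \cite[Theorem 2.1]{BHV} constructed zero-free noncyclic
functions in all radially weighted Bergman spaces whose weights decay sufficiently
fast. \vspace{3mm}

\textbf{5.} Both proofs split an exponent into small portions, spend one portion at
each scale, and add the errors in a telescoping sum. This scheme is due to Roberts
\cite{R}, and we use it in the form given in \cite{EKS}. Turning a weight into an
extra complex variable is a classical device, going back to Hartogs.
Lemma~\ref{necessity} is Beurling's necessary condition, which we prove by means of an
infinite product of Ingham type. Lemma~\ref{minimum} is a discrete form of the minimum
modulus estimates of Nikolskii \cite{N} and of Hayman and Korenblum \cite{HK}, and the
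function $O$ in Lemma~\ref{step} is a quenching function in the sense of Carleman. The
principal new steps are Lemma~\ref{faces}, in which a flow driven by $\log f$ carries
$f$ to its restrictions to faces of $S$, and Lemma~\ref{step}.

\section{Proof of Theorem 1}

We need four lemmas. The first one accounts for the necessity of \eqref{rays}.

\begin{lem}\label{necessity}
Let $\Omega$ be a positive nondecreasing function on $\ZZ_+$ that satisfies
\eqref{summable} and $\sum\Omega(n)n^{-3/2}<\infty$. Then there is a nonzero sequence
$(c_n)$ such that $c_n=O(e^{-\lambda\Omega(n)})$ for every $\lambda$ and
$\sum_nc_n\hat h(n)=0$ for all the functions $h=z^kI$, $k\ge0$.
\end{lem}

\begin{proof}
Choose a nondecreasing sequence of integers $k(n)$ with $k(n)/\Omega(n)\to\infty$ and
$\sum k(n)n^{-3/2}<\infty$. In particular, $k(n)=o(\sqrt n)$. Set
$n_j=\min\{n\ge1:k(n)\ge j\}$ and $b_j=4e^2/\sqrt{n_j}$. Since
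$\sum_jn_j^{-1/2}\le\sum_nk(n)n^{-3/2}$, we have $\sum_{j\ge j_0}b_j\le1$ for some $j_0$.
Define
\[
\psi(\zeta)=\prod_{j\ge j_0}\frac{e^{b_j\zeta}-1}{b_j\zeta}
=\int_0^1e^{x\zeta}\rho(x)\,dx;
\]
here $\rho$ is a continuous probability density. For $\zeta=X+iy$ with $X\ge0$, the
$j$th factor is at most $e^{b_jX}\min(1,2/(b_j|\zeta|))$ in modulus. Therefore
\begin{equation}\label{ingham}
|\psi(\zeta)|\le\frac{Ce^{X}}{1+|\zeta|^2},\qquad\text{and}\qquad
|\psi(\zeta)|\le\frac{Ce^{X-2k(n)}}{1+|\zeta|^2}\quad\text{if } |y|\ge\frac{\sqrt n}2.
\end{equation}

Put $z=(\zeta-1)/(\zeta+1)$, so that $I(z)=e^{-\zeta}$, and let
$c_n=\int_{X=0}z^n\psi(\zeta)\,dy$. We move the line of integration to $X=k(n)$. If $n$
is large and $|y|\le\sqrt n/2$, then $|z|^n\le\exp(-2nX/|\zeta+1|^2)\le e^{-4X}$ on this
line. So \eqref{ingham} yields $c_n=O(e^{-k(n)})$.

By dominated convergence, $\sum c_n\hat h(n)=\int_{X=0}h(z)\psi(\zeta)\,dy$ for $h$ in
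$H^\infty$. For $h=z^kI$ the integral vanishes, as we see by letting $X\to\infty$. For
$h=I^x$ it equals $2\pi\rho(x)$, so the $c_n$ are not all zero.
\end{proof}

The second lemma takes over the role played by the corona theorem in \cite{EKS}. Its
proof uses only the binomial formula.

\begin{lem}\label{binomial}
Let $G,G_1,\dots,G_m,H$ be functions with nonnegative real part on some set. Let
$R_j$ be positive numbers with $\sum_{j\ge1}2^j/R_j=\infty$, and suppose that for
every $j$
\[
\min_i|G-G_i|\le R_j\quad\text{at all points where } \re H\le2^j.
\]
Then, for every positive integer $r$, the function
\[
\exp\Big(-\Big(1+\frac1r\Big)\sum_iG_i-\frac Hr\Big)
\]
is a uniform limit of functions $e^{-G}\Psi$, where each $\Psi$ is a polynomial in
finitely many of the functions $e^{-hG}$, $e^{-hG_i}$, $e^{-hH}$ with $h>0$.
\end{lem}

\begin{proof}
Given $h>0$, set $u=e^{-hG}$, $u_i=e^{-hG_i}$ and $D=\prod_i(u_i-u)$. Then
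$\prod_iu_i=uQ+D$, where $Q$ is a polynomial in $u$ and the $u_i$. We have
$|Q|,|D|\le2^m$. Since $e^{-w}$ is $1$-Lipschitz in the right half-plane, we also have
$|D|\le2^mh\min_i|G-G_i|$. For a positive integer $k$, we expand
\[
\Big(\prod_iu_i\Big)^{(r+1)k}=(uQ+D)^{(r+1)k}=Y+Z,
\]
collecting in $Y$ the terms in which the exponent of $D$ is at most $k$. Then $Y$ is
$u^{rk}$ times a polynomial in $u$ and the $u_i$. With $M=2^{(m+1)(r+1)}$, we get
\begin{equation}\label{YZ}
|Y|,|Z|\le M^k,\qquad |Z|\le M^k\big(h\min_i|G-G_i|\big)^k.
\end{equation}

Fix a positive integer $b$ with $2^b/r\ge\log(2M^2)$, and put $k_j=2^{j-b}$ for
$j\ge b$. Given $j_0\ge b$, the divergence assumption provides $J$ and numbers
$0<h_j\le(2M^2R_j)^{-1}$ such that
\[
\sum_{j=j_0}^Jrk_jh_j=1.
\]
Let $Y_j$ and $Z_j$ correspond to $h=h_j$ and $k=k_j$. We claim that
\[
|Z_je^{-H/r}|\le(2M)^{-k_j}
\]
everywhere. Where $\re H\le2^j$, this follows from the last estimate in \eqref{YZ}.
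Elsewhere it follows from $|Z_j|\le M^{k_j}$ and $|e^{-H/r}|\le(2M^2)^{-k_j}$.

The function to be approximated is $e^{-H/r}\prod_j(Y_j+Z_j)$, while
$e^{-H/r}\prod_jY_j$ has the required form $e^{-G}\Psi$. Their difference is
\[
\sum_{j=j_0}^J\Big(\prod_{l<j}Y_l\Big)Z_je^{-H/r}\prod_{l>j}(Y_l+Z_l).
\]
Since $|Y_l+Z_l|\le1$ and $\sum_{l<j}k_l\le k_j$, it is bounded by
$\sum_{j\ge j_0}2^{-k_j}$. This tends to $0$ as $j_0\to\infty$.
\end{proof}

In the next two lemmas, $S$ is generated by nonzero elements $e_1,\dots,e_d$, and
$\Omega$ is a sublinear Beurling weight. Let $\Gamma=S-S$ be the group generated by $S$.
The image of $S$ in $\Gamma\otimes\RR$ spans a rational polyhedral cone. By the
theorems of Weyl, Farkas and Gordan on such cones (see \cite[Chapters 1 and 2]{BG}), there
are homomorphisms $\ell_1,\dots,\ell_m:\Gamma\to\ZZ$, nonnegative on $S$, and a positive
integer $q$ with the following properties:
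\begin{itemize}
\item[(a)] every homomorphism $\Gamma\to\RR$ that is nonnegative on $S$ has the form
$\sum t_i\ell_i$ with $t_i\ge0$;
\item[(b)] if $y\in\Gamma$ and $\ell_i(y)\ge0$ for all $i$, then $qy\in S$.
\end{itemize}
(If $\Gamma$ has torsion, we include the order of the torsion subgroup as a factor of
$q$.) Applying (b) to $-x$, we see that $\ell=\sum\ell_i$ is positive at every $x\ne0$ in
$S$. For $S=\ZZ_+^d$, the $\ell_i$ are simply the coordinates.

Let $\Xi$ be the set of multiplicative maps $\xi:S\to\CC$ with $\xi(0)=1$ and
$|\xi(e_k)|<1$ for all $k$. Let $\Xi^*$ consist of those that vanish nowhere. The
coordinates $\xi(e_k)$ identify $\Xi$ with an analytic subset of $\DD^d$. A function on
$\Xi$ is holomorphic if it is locally the restriction of a holomorphic function of $d$
variables. We use two standard facts \cite{GR}: holomorphic functions on $\Xi$ extend
holomorphically to $\DD^d$, and locally uniform limits of such functions are
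holomorphic. By the first of them, every holomorphic $h$ has an absolutely convergent
expansion $h(\xi)=\sum_{x\in S}\hat h(x)\xi(x)$, and
\begin{equation}\label{cauchy}
\hat h(x)\xi(x)=\int h(\eta\xi)\overline{\eta(x)}\,d\eta,
\end{equation}
where $d\eta$ is normalized Haar measure on the dual group of $\Gamma$.

Fix $\lambda\ge1$ and define
\[
\Lambda(\xi)=\log\sup_{x\in S}|\xi(x)|e^{2\lambda\Omega(x)},\qquad\xi\in\Xi.
\]
If $x=\sum n_ke_k$ and $n=\max n_k$, then $|\xi(x)|\le\max_k|\xi(e_k)|^n$, while
$\Omega(x)\le2\Omega(n\sum e_k)=o(n)$. Hence $\Lambda$ is finite, positive and
continuous. It does not increase when $|\xi|$ is decreased. Since $\lambda$ is arbitrary,
we also see that the elements of $\cA$ are holomorphic functions on $\Xi$ and that
evaluation at a point of $\Xi$ is continuous. Conversely, every nonzero continuous
multiplicative functional is such an evaluation, because $z^{ne_k}\to0$ in $\cA$.

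\begin{lem}\label{growth}
Let $h_n$ and $h$ be holomorphic on $\Xi$. Suppose that $|h_n|\le Ce^{p\Lambda}$ and
$h_n\to h$ pointwise on $\Xi^*$, where $C$ and $p\ge0$ do not depend on $n$. Then $h_n$
and $h$ belong to $\cA$, and $h_n\to h$ in $\cA$.
\end{lem}

\begin{proof}
It suffices to find, for every $x$ in $S$, a point $\xi_x$ of $\Xi$ in the closure of
$\Xi^*$ such that
\begin{equation}\label{peak}
\Lambda(\xi_x)\le C_1\Omega(x)\quad\text{and}\quad\xi_x(x)\ge e^{-C_1\Omega(x)},
\end{equation}
with $C_1$ independent of $x$. Indeed, \eqref{cauchy} then gives
$|\hat h_n(x)|\le Ce^{(p+1)C_1\Omega(x)}$. It also gives $\hat h_n(x)\to\hat h(x)$, and
the lemma follows from \eqref{summable} by dominated convergence.

Let $E=\{i:\ell_i(x)>0\}$, and put $t_i=4q\lambda\Omega(x)/\ell_i(x)$ for $i\in E$. Let
$\xi_x$ be the limit of $\exp(-\sum t_i\ell_i)$ as the remaining $t_i$ tend to $+\infty$.
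Then $\xi_x(x)\ge e^{-4mq\lambda\Omega(x)}$. Suppose that $\xi_x(y)\ne0$, that is,
$\ell_i(y)=0$ for $i\notin E$. Let $n$ be the integer part of
$1+\sum_{i\in E}\ell_i(y)/\ell_i(x)$. By (b), $q(nx-y)\in S$, whence $y\le qnx$. Iterating
\eqref{doubling}, we get $\Omega(y)\le2qn\Omega(x)$, so that
\[
2\lambda\Omega(y)\le4q\lambda\Omega(x)+\sum_{i\in E}t_i\ell_i(y).
\]
This means that $\Lambda(\xi_x)\le4q\lambda\Omega(x)$.
\end{proof}

We come to the main step. Let $S_i=\{x\in S:\ell_i(x)=0\}$, and for $f$ in $\cA$ put
$f_i=\sum_{x\in S_i}\hat f(x)z^x$. Note that the next lemma assumes divergence along a
single ray.

\begin{lem}\label{faces}
Suppose that $f\in\cA$ has no zeros in $\Xi$, that $a\ne0$, and that
$\sum_n\Omega(na)n^{-3/2}=\infty$. Then
\[
\prod_{i:\ \ell_i(a)>0}f_i\in[f].
\]
\end{lem}

\begin{proof}
We number the $\ell_i$ so that $\ell_i(a)>0$ exactly when $i\le k$. After multiplying $f$
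by a constant, we may choose $\lambda\ge1$ with $\|f\|_\lambda\le1$, and we define
$\Lambda$ with this $\lambda$. Then
\begin{equation}\label{half}
|f(\xi')|\le e^{\Lambda(\xi)/2}\quad\text{whenever } |\xi'|\le|\xi|^{1/2}.
\end{equation}
The maps $\xi\mapsto r^{\ell}\xi$, $0\le r\le1$, contract $\Xi$ to a point. Hence $f=e^F$
with $F$ holomorphic on $\Xi$.

\emph{An extra variable.} Set
\[
\cH=\{(\xi,s)\in\Xi\times\CC:\ \re s>\Lambda(\xi)+1\},\qquad G(\xi,s)=s-F(\xi),
\]
and let $\cH^*$ be the part of $\cH$ where $\xi\in\Xi^*$. By \eqref{half}, $\re G\ge1$ on
$\cH$. Let $\cB$ be the algebra of bounded holomorphic functions on $\cH$. For $\Phi$ in
$\cB$ and $p\ge0$, define
\[
T_p\Phi(\xi)=\frac1{2\pi i}\int_{\re s=\sigma}\Phi(\xi,s)\frac{e^{ps}}{s^2}\,ds,
\qquad\sigma>\Lambda(\xi)+1.
\]
The integral does not depend on $\sigma$, and so it is holomorphic on $\Xi$. The choice
$\sigma=\Lambda(\xi)+2$ gives $|T_p\Phi(\xi)|\le e^{p\Lambda(\xi)+2p}\sup_s|\Phi(\xi,s)|$.
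Thus $T_p\Phi\in\cA$ by Lemma~\ref{growth}. Let
\[
\cJ=\{\Phi\in\cB:\ T_{k+1}\Phi\in[f]\}.
\]
Since $T_{k+1}(e^{-G}\Psi)=f\,T_k\Psi$, the set $\cJ$ contains $e^{-G}\cB$. By
Lemma~\ref{growth}, it also contains every function in $\cB$ that is a bounded pointwise
limit on $\cH^*$ of a sequence from $\cJ$. Finally,
$T_{k+1}(e^{-ks}f_1\cdots f_k)=f_1\cdots f_k$. So it suffices to prove that
\begin{equation}\label{goal}
e^{-ks}f_1\cdots f_k\in\cJ.
\end{equation}

\emph{The flow.} Fix $i\le k$ and $(\xi,s)$ in $\cH$, and consider
\[
g(w)=s-F(\xi e^{-w\ell_i}).
\]
This function is holomorphic near the closed half-plane $\re w\ge0$. On that half-plane
it is bounded and satisfies $\re g\ge1$. Consequently $|1/g|\le1$ there, and $\re(1/g)$
is bounded below by a positive number. The equation
\[
\tau'(\kappa)=\frac1{g(\tau(\kappa))},\qquad\tau(0)=0,
\]
therefore has a solution for all $\kappa\ge0$, and $\re\tau(\kappa)$ increases to
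$+\infty$. We put
\[
G_{i,\kappa}(\xi,s)=g(\tau(\kappa)).
\]
Extending $F$ to $\DD^d$ and using the holomorphic dependence of solutions on parameters,
we see that $G_{i,\kappa}$ is holomorphic on $\cH$ and continuous in $(\kappa,\xi,s)$.
Moreover,
\begin{equation}\label{limit}
\re G_{i,\kappa}\ge1\qquad\text{and}\qquad
\lim_{\kappa\to\infty}e^{-G_{i,\kappa}(\xi,s)}=e^{-s}f_i(\xi).
\end{equation}

\emph{The flow changes $G$ only a little.} Fix $K>0$ and set
\[
H=s+\sum_{i\le k}\int_0^KG_{i,\kappa}\,d\kappa.
\]
Let $N_j$ be the least positive integer $n$ with $\Omega(na)\ge2^j$. Since
$\Omega(na)\le2+2\sum_{j\ge1:\,N_j\le n}2^j$, our assumption implies that
$\sum_j2^j/\sqrt{N_j}=\infty$. We claim that
\begin{equation}\label{claim}
\min_{i\le k}|G-G_{i,K}|\le\sqrt{8\ell(a)N_j}
\quad\text{at the points of $\cH^*$ where } \re H\le2^j.
\end{equation}

Let $(\xi,s)$ be such a point. By (a), $|\xi|=\exp(-\sum t_i\ell_i)$ with $t_i\ge0$. We have
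$\Lambda(\xi)\le\re s\le2^j$. Taking $x=N_ja$ in the definition of $\Lambda$, we find that
\[
N_j\sum_{i\le k}t_i\ell_i(a)\ge2\lambda\Omega(N_ja)-\Lambda(\xi)\ge2^j.
\]
Hence $t_i\ge2^j/(\ell(a)N_j)$ for some $i\le k$. By \eqref{half}, the corresponding
function $g$ is holomorphic and has positive real part in the larger half-plane
$\re w>-t_i/2$. The Schwarz--Pick lemma yields
\[
|g'(w)|\le\frac2{t_i}\re g(w),\qquad\re w\ge0.
\]
The curve $\gamma(\kappa)=g(\tau(\kappa))$ satisfies $\gamma\gamma'=g'(\tau)$. Therefore
\[
\int_0^K|\gamma||\gamma'|\,d\kappa\le\frac2{t_i}\int_0^K\re\gamma\,d\kappa
\le\frac{2^{j+1}}{t_i}\le2\ell(a)N_j.
\]
Choose a unimodular $c$ such that $v=\re(c\gamma)$ satisfies
$v(K)-v(0)=|\gamma(K)-\gamma(0)|$. The integral on the left is at least
\[
\int_0^K|v||v'|\,d\kappa\ge\int_{v(0)}^{v(K)}|y|\,dy\ge\frac{|\gamma(K)-\gamma(0)|^2}4.
\]
Since $\gamma(0)=G(\xi,s)$ and $\gamma(K)=G_{i,K}(\xi,s)$, this proves \eqref{claim}.

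We may now apply Lemma~\ref{binomial} on the set $\cH^*$. It shows that
\[
\exp\Big(-\Big(1+\frac1r\Big)\sum_{i\le k}G_{i,K}-\frac Hr\Big)\in\cJ
\]
for all $r$ and $K$. These functions are bounded by $1$. Letting first $r\to\infty$ and
then $K\to\infty$, we obtain \eqref{goal} from \eqref{limit}.
\end{proof}

\subsection*{Proof of Theorem~\ref{main}}
Suppose that the series in \eqref{rays} converges for $x=a\ne0$. Let $(c_n)$ be the
sequence that Lemma~\ref{necessity} associates with the function
$\max_{k\le n}\Omega(ka)$, which lies between $\Omega(na)$ and $2\Omega(na)$. The series
$f=I(z^a)$ has bounded coefficients, so it belongs to $\cA$. It is zero-free, because a
continuous multiplicative functional maps $z^a$ into $\DD$. The functional
$h\mapsto\sum_nc_n\hat h(na)$ is nonzero and continuous. If $x\in\ZZ_+a$, it annihilates
$z^xf$ by the lemma. For other $x$ it does so trivially, since $S\cap\ZZ a=\ZZ_+a$. Thus
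$f$ is not cyclic.

Assume next that \eqref{rays} holds and that $S$ is finitely generated. We use induction
on the number of generators, the case $S=\{0\}$ being trivial. Let $f$ be zero-free, and
apply Lemma~\ref{faces} with $a=e_1$. If $\ell_i(e_1)>0$, then $S_i$ is generated by a
subset of $\{e_2,\dots,e_d\}$, and the restriction of $\Omega$ to $S_i$ satisfies all our
hypotheses. A multiplicative map on $S_i$ remains multiplicative when it is extended by
zero to $S$, so $f_i$ is zero-free in $\cA(S_i,\Omega)$. By the induction hypothesis,
$1\in[f_i]$. A product of cyclic elements is cyclic, because $1\in[g]$ implies
$h\in[gh]$. Hence $[f]$ contains a cyclic element, and $f$ is cyclic.

Finally, let $S$ be free on $e_1,e_2,\dots$ and let $\Omega$ be concave. We now take
$\Xi=\bigcup_{d\ge1}\DD^d$ and $\Xi^*=\bigcup_{d\ge1}(\DD\setminus\{0\})^d$, the
coordinates after the $d$th being zero. A function is called holomorphic if it is
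holomorphic for each $d$, and the $\ell_i$ are the coordinates on $S$. The function
$\Lambda$ is finite and continuous on each $\DD^d$, so a zero-free $f$ has no zeros in
$\Xi$.

To obtain Lemma~\ref{growth} in this setting, we must verify \eqref{peak} with a constant
that does not depend on the dimension. Let $E$ be the support of $x$. By concavity, there
are numbers $t_i$ such that
\[
\Omega(y)\le\Omega(x)+\sum_{i\in E}t_i(y_i-x_i)
\]
for all $y$ supported in $E$. They are positive, since $\Omega$ is unbounded on each axis.
The choice $y=0$ gives $\sum t_ix_i\le\Omega(x)$. So \eqref{peak} holds with $C_1=2\lambda$
for the point $\xi_x$ whose coordinates are $e^{-2\lambda t_i}$ on $E$ and $0$ elsewhere.

The proof of Lemma~\ref{faces} now applies without change to $a=e_1$, with $k=1$ and
$\ell(a)=1$. It shows that $[f]$ contains the series obtained from $f$ by setting $z_1=0$.
This series has no zeros in $\Xi$, and we repeat the argument in the semigroup generated by
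$e_2,e_3,\dots$. After $d$ steps we find that $[f]$ contains the series obtained by setting
$z_1=\dots=z_d=0$. As $d\to\infty$, these series converge in the norm $\|\cdot\|_\lambda$ to
the nonzero constant $\hat f(0)$. Hence $f$ is cyclic. \qed

\section{Proof of Theorem 2}

Without \eqref{doubling}, membership in our spaces can no longer be read off from the size
of a function, and Lemma~\ref{growth} is not available. In particular, we have no control
of the fractional powers of $f$. We will work with fractional powers of dilates of $f$, and
raise the exponent a little each time we change the dilation.

Assume that \eqref{beurling} holds, and write $\Omega=\log\omega$. Let $f\in\cA^2_\omega$
have no zeros in $\DD$, and assume that $f(0)=1$. For $w=t+i\theta$ with $t>0$, we set
\[
F(w)=\log f(e^{-w}),\qquad u=\re F,
\]
using the branch of $\log f$ that vanishes at the origin.

Let $\beta\ge2$ be an absolute constant, to be fixed later. Starting from $N_0=1$, we define
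$L_j=\Omega(N_j)$, where $N_j$ is an integer that maximizes $\Omega(n)/n$ subject to
$\Omega(n)\ge\beta L_{j-1}$. Then $L_j\ge\beta L_{j-1}$ and $N_{j-1}<N_j\le e^{L_j}$. The
numbers $a_j=2L_j/N_j$, $j\ge1$, are nonincreasing and tend to $0$, and
\begin{equation}\label{support}
\Omega(n)\le\beta L_{j-1}+na_j/2,\qquad n\ge0.
\end{equation}
Since $\sum\omega(n)^{-2}\le1$, we have $|f(z)|\le\|f\|_{\omega,2}\sup_n\omega(n)^2|z|^n$.
From now on we consider only $j$ so large that $\|f\|_{\omega,2}\le e^{\beta L_{j-1}}$. Then
\eqref{support} gives
\begin{equation}\label{upper}
u(w)\le3\beta L_{j-1}\le3L_j\quad\text{for } t\ge a_j.
\end{equation}
Let $\mu_j$ be the least number $\ge1$ such that
\begin{equation}\label{lower}
-u(w)\le\frac{\mu_j}{t-a_j}\quad\text{for } t>a_j.
\end{equation}
It exists because $u(w)=O(e^{-t})$ for $t\ge a_j$.

We prove two lemmas. Both use Harnack's inequality in the following form: if $U$ is positive
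and harmonic for $t>a$, then $|\nabla\log U|\le1/(t-a)$. In particular, $(t-a)U$ is
nondecreasing in $t$, and $U/(t-a)$ is nonincreasing in $t$.

\begin{lem}\label{minimum}
We have $\displaystyle\sum_j\frac{L_j}{\sqrt{\mu_jN_j}}=\infty$.
\end{lem}

\begin{proof}
Put $\varepsilon_j=L_j/\sqrt{N_j}$. By \eqref{support},
\[
\sum_{N_{j-1}\le n<N_j}\frac{\Omega(n)}{n^{3/2}}\le3\beta\varepsilon_{j-1}+2\varepsilon_j,
\]
so $\sum\varepsilon_j=\infty$. The function $U=3\beta L_j-u$ is positive for $t>a_{j+1}$. Let
$y>0$ and $s=a_j+y$. For $t\ge s$, \eqref{lower} gives $-(t-a_{j+1})u(w)\le s\mu_j/y$. For
$a_{j+1}<t\le s$, Harnack's inequality and \eqref{lower} give
\[
-(t-a_{j+1})u(w)\le(t-a_{j+1})U(w)\le sU(s+i\theta)\le s\Big(3\beta L_j+\frac{\mu_j}y\Big).
\]
Thus $\mu_{j+1}\le(a_j+y)(3\beta L_j+\mu_j/y)$. Minimizing over $y$, we get
\[
\sqrt{\mu_{j+1}}\le\sqrt{\mu_j}+\sqrt{3\beta L_ja_j}=\sqrt{\mu_j}+\sqrt{6\beta}\,\varepsilon_j.
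\]
Hence $\sqrt{\mu_j}\le C(\varepsilon_0+\dots+\varepsilon_j)$, and the lemma follows from the
Abel--Dini theorem.
\end{proof}

\begin{lem}\label{step}
There is an absolute constant $B\ge1$, independent of $\beta$, such that the following holds
for all sufficiently large $j$. Suppose that
\[
0\le a'\le a_j,\qquad 0<\gamma\le\gamma+\delta\le1,\qquad
\delta\le L_j\sqrt{\frac{\gamma}{\mu_jN_j}}.
\]
Then there is a polynomial $p$ with $\|p\|_\infty\le e^{BL_j}$ such that the first $N_j$ Taylor
coefficients of
\[
f^{\gamma}(e^{-a_j}z)-p(z)f^{\gamma+\delta}(e^{-a'}z)
\]
are at most $e^{-2L_j}$ in modulus.
\end{lem}

\begin{proof}
We drop the index $j$. Let $K\ge2$ be a large absolute constant, and set
\[
b=Ka,\qquad V=KNb=2K^2L.
\]
We take $j$ so large that $b\le1\le L$. By \eqref{upper}, the function
$U(w)=\gamma(3L-u(w+a'))$ is positive and harmonic for $t>a$. Let $v$ be the bounded harmonic
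function in the half-plane $t>b$ with boundary values $\min(1,U/V)$. Then
\[
0\le v\le\min(1,U/V).
\]

We first show that
\begin{equation}\label{tent}
U(w)<KNt\quad\text{if } t>b \text{ and } v(w)\le1/30.
\end{equation}
Indeed, suppose that $U(w)\ge KNt$. Since $t-a\ge t/2$, Harnack's inequality gives, for
$|\theta'-\theta|\le t$,
\[
U(b+i\theta')\ge\frac{b-a}{t-a}\,U(t+i\theta')\ge\frac b{2t}\,e^{-2}U(w)\ge\frac V{2e^2}.
\]
These points $b+i\theta'$ form an interval whose harmonic measure at $w$ is at least $1/2$.
Hence $v(w)\ge1/(4e^2)>1/30$, which proves \eqref{tent}.

Next we estimate the quotient
\[
\psi(w)=\exp\big(\gamma F(w+a)-(\gamma+\delta)F(w+a')\big).
\]
By Harnack's inequality,
\begin{equation}\label{shift}
\gamma(3L-u(w+a))=U(w+a-a')\ge(1-a/t)U(w).
\end{equation}
Therefore $\log|\psi(w)|\le aU(w)/t-\delta u(w+a')$. At a point where $v\le1/30$, we have
$aU/t\le2KL$ by \eqref{tent}. By \eqref{tent} and \eqref{lower}, we also have
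\[
-u(w+a')\le\min\Big(\frac{KNt}{\gamma},\frac{2\mu}t\Big)\le\sqrt{\frac{2KN\mu}{\gamma}}.
\]
Our assumption on $\delta$ now gives
\begin{equation}\label{psi}
|\psi|\le e^{3KL}\quad\text{where } v\le1/30.
\end{equation}

All these functions are bounded for $t>b$ and have period $2\pi i$, so we may view them as
functions of $z=e^{-w}$ in the disk $|z|<e^{-b}$. Let $O$ be an analytic function in this disk
with $|O|=e^{Vv}$. Then $|O|\le\min(e^V,e^U)$. Let $\chi=\chi_0(v)$, where $\chi_0:\RR\to[0,1]$ is
a fixed smooth function that equals $1$ on $(-\infty,1/60]$ and $0$ on $[1/30,\infty)$. On the
disk $\Delta=\{|z|<e^{-2b}\}$ we have $|\nabla v|\le C/b\le Ce^L$, with $C$ absolute. So
\eqref{psi} implies that
\[
\big|\psi\,\overline\partial\chi/O\big|\le C'\exp\big((1+3K-K^2/30)L\big)\quad\text{on }\Delta.
\]
Let $h$ be the Cauchy transform of $\psi\,\overline\partial\chi/O$ over $\Delta$. Then
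$\overline\partial h=\psi\,\overline\partial\chi/O$ in $\Delta$, and $|h|\le e^{-K^2L/60}$ if $K$
is large enough. The function
\[
p_0=\chi\psi-Oh
\]
is analytic in $\Delta$ and satisfies $|p_0|\le2e^V$. Moreover,
\[
e^{\gamma F(w+a)}-p_0e^{(\gamma+\delta)F(w+a')}
=(1-\chi)e^{\gamma F(w+a)}+Oh\,e^{(\gamma+\delta)F(w+a')}.
\]
Where $\chi\ne1$ we have $U\ge V/60$. By \eqref{shift}, the first term on the right is therefore at
most $\exp(3L-K^2L/60)$ in modulus. The same bound holds for the second term, because
$(\gamma+\delta)u(w+a')\le3L-U(w)$ and $|O|\le e^U$.

For the first $N$ coefficients, Cauchy's estimates in $\Delta$ cost a factor of at most
$e^{2bN}=e^{4KL}$. Let $p$ be the Taylor polynomial of $p_0$ of degree $N-1$. Then
$\|p\|_\infty\le2Ne^{V+4KL}$, and the coefficients in the statement are at most
$2\exp((3+4K-K^2/60)L)$. For large $K$, this proves the lemma with $B=3K^2$.
\end{proof}

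\subsection*{Proof of Theorem~\ref{disk}}
We take $\beta=2B+1$ and $\lambda=B+3\beta+2$. Fix a large $j_0$, and choose $0<\gamma_{j_0}<1$ so
small that
\[
\sup_{z\in\DD}\big|1-f^{\gamma_{j_0}}(e^{-a_{j_0}}z)\big|\le1/j_0.
\]
By Lemma~\ref{minimum}, there are numbers $\gamma_{j_0}<\gamma_{j_0+1}<\dots<\gamma_{J+1}=1$ such
that
\[
\gamma_{j+1}-\gamma_j\le L_j\sqrt{\frac{\gamma_{j_0}}{\mu_jN_j}},\qquad j_0\le j\le J.
\]
Set $g_j(z)=f^{\gamma_j}(e^{-a_j}z)$ for $j_0\le j\le J$, and $g_{J+1}=f$. We apply Lemma~\ref{step}
with $\gamma=\gamma_j$ and $\delta=\gamma_{j+1}-\gamma_j$, taking $a'=a_{j+1}$ if $j<J$ and $a'=0$ if
$j=J$. This gives polynomials $p_j$ with $\|p_j\|_\infty\le e^{BL_j}$ such that the first $N_j$
coefficients of
\[
E_j=g_j-p_jg_{j+1}
\]
are at most $e^{-2L_j}$ in modulus.

Multiplication by $z$ is a contraction on $\cA^2_\omega$ and on $\cA^2_{\omega^\lambda}$. By von
Neumann's inequality, multiplication by $p_j$ has norm at most $e^{BL_j}$ on both spaces. From
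\eqref{upper} and the bound on $\|f\|_{\omega,2}$, we thus get
$\|E_j\|_{\omega,2}\le2e^{(B+3\beta)L_j}$. Since $\omega(n)\ge e^{L_j}$ for $n\ge N_j$, it follows that
\[
\|E_j\|_{\omega^\lambda,2}\le N_je^{-2L_j}+e^{-(\lambda-1)L_j}\|E_j\|_{\omega,2}\le3e^{-L_j}.
\]
Now
\[
g_{j_0}-p_{j_0}\cdots p_Jf=\sum_{j=j_0}^Jp_{j_0}\cdots p_{j-1}E_j,
\]
and $B\sum_{k<j}L_k\le BL_j/(\beta-1)=L_j/2$. Hence
\[
\|1-p_{j_0}\cdots p_Jf\|_{\omega^\lambda,2}\le\frac1{j_0}+3\sum_{j\ge j_0}e^{-L_j/2}.
\]
The right-hand side tends to $0$ as $j_0\to\infty$, so $f$ is cyclic in $\cA^2_{\omega^\lambda}$.

Applying this result to the weights $\omega^k$, we see that \eqref{beurling} makes every zero-free
function in $\bigcup_k\cA^2_{\omega^k}$ cyclic. If \eqref{beurling} fails, then Lemma~\ref{necessity}
provides a nonzero continuous functional on this union that annihilates all the functions $z^kI$.
In that case $I$ is not cyclic. \qed

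\end{document}
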